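\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Single photons at a fixed frequency]{Inverse Scattering for Single Photons at a Fixed Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of an atomic density from intensity measurements of a single photon at one frequency. The density enters as a compactly supported potential for the half Laplacian. We prove that it is determined by the intensity that one real source produces on any open set connected to the source through the vacuum. It is also determined by the far-field intensity of one plane wave, known to all orders. In contrast, it is not determined by the scattering amplitude. In every dimension $n\ge2$ and at every frequency, we construct two small, smooth, non-negative densities whose amplitudes agree for all incident and outgoing directions. This answers the fixed frequency inverse scattering problem for the half Laplacian in the negative.
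\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical motivation and the model}
A photon crossing a cloud of two-level atoms is repeatedly absorbed and emitted. In the continuum model of Kraisler and Schotland \cite{KS}, the amplitude of a photon of frequency $k>0$ satisfies
\begin{equation}\label{eq:model}
P_k\psi:=\bigl((-\Delta)^{1/2}-k+V\bigr)\psi=0\quad\text{in }\R^n,
\qquad V=\frac{g^2}{k-\Omega}\,\rho .
\end{equation}
Here $\rho\ge0$ is the density of the atoms, $\Omega\neq k$ is their resonance frequency and $g>0$ is a coupling constant. A detector records $|\psi|^2$, and the task is to find $\rho$.

\subsection{Inverse problems and main results}
Covi, Lassas, Nursultanov, Oksanen, Salo and Schotland \cite{C} proved that $\rho$ is determined by each of three data sets: source-to-intensity maps, renormalized far-field intensities, and phaseless far fields of superposed plane waves. Their theorems use all large frequencies, and all sources or all incident directions. The first also requires a geometric visibility condition.

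We settle all three problems at a single frequency. For the first, uniqueness holds with no visibility condition, and one source or one detector point is enough (Theorem~\ref{thm:source}). For the second and third, uniqueness fails, even if the complex scattering amplitude is known (Theorem~\ref{thm:counter}). It is restored if the far-field intensity is known to infinite order, and then one incident direction is enough (Theorem~\ref{thm:allorders}). No finite order suffices.

\subsection{Far-field measurements}
A scattered wave for \eqref{eq:model} is the sum of an outgoing Helmholtz wave and an algebraically decaying tail. The tail determines $\rho$, but the scattering amplitude sees only the Helmholtz wave.

Our counterexample rests on a count of dimensions. There are about $N^{n-1}$ incident modes of angular degree at most $N$, and a mode of degree $N$ reaches the interior of the medium with an amplitude exponentially small in $N$. Multipoles of order at most $d$ at one point radiate about $d^n$ independent fields for the half Laplacian, against $d^{n-1}$ for the Laplacian. Hence multipoles of order $d\ll N$, placed on a thin shell, can relay all these modes to the interior with only a subexponential loss. A tiny perturbation in the interior can then cancel any exponentially small discrepancy in the data on these modes. We repeat this on infinitely many nested shells.

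\subsection{Related work}
For $-\Delta+V$, the scattering amplitude at one energy determines a smooth compactly supported potential \cite{SU,Na,No,Bu}. The transparent potentials of Grinevich and Novikov \cite{GN} do not have compact support. For fractional Laplacians, Das, Ghosh and Ma \cite{DGM} proved uniqueness from high frequencies in a range of exponents, and listed the fixed frequency problem as open. At a fixed frequency, Uhlmann and Wang \cite{UW} recover the asymptotics at infinity of polyhomogeneous potentials, and Zilberberg \cite{Z} studies the recovery of the support. Qiu, Xu and Zhao \cite{QXZ} prove stability from multifrequency near-field data.

Our uniqueness proofs use the unique continuation principle that underlies the fractional Calder\'on problem \cite{GSU}. For that problem, with phase information, uniqueness from one input is due to Ghosh, R\"uland, Salo and Uhlmann \cite{GRSU}, and from one observation point to Harrach and Lin \cite{HL}. Theorem~\ref{thm:source}(b) adapts the reciprocity argument of \cite{HL}. The new point in Theorem~\ref{thm:source}(a) is that one intensity suffices, although polarization is then unavailable. The use of the incident wave as a holographic reference in Theorem~\ref{thm:allorders} follows \cite{No2,C}. Correcting an error through the quadratic effect of a rapidly oscillating perturbation is an idea that goes back to Nash \cite{Nash}.

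\subsection{Organization of the paper}
Section~\ref{sec:form} states the results, and Section~\ref{sec:direct} collects facts about the fundamental solution. Sections~\ref{sec:source} and~\ref{sec:far} treat the source-driven and the far-field problems. The appendix contains the estimates used in the counterexample.

\section{Formulation of the inverse problems and main results}\label{sec:form}

Let $n\ge2$ and fix $k>0$ with $k\ne\Omega$. Densities are real, continuous and compactly supported. For two densities $\rho_1,\rho_2$ we write $V_1,V_2$ for the potentials and put $\Sigma=\supp\rho_1\cup\supp\rho_2$. Let $\Phi^+$ be the outgoing fundamental solution of $(-\Delta)^{1/2}-k$. We call $k$ \emph{regular} for $\rho$ if $\psi=-\Phi^+*(V\psi)$ has no non-zero continuous solution. This holds if $\rho$ is small, and for smooth $\rho$ it holds at all large $k$ \cite[Section~3]{C}. By the Fredholm alternative, the integral equations below are uniquely solvable at regular frequencies.

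\subsection{Inverse Problem I: Source-driven near-field data}
Let $S$ and $W$ be non-empty open sets disjoint from $\Sigma$. A source $f\in C_c^\infty(S)$ generates an outgoing solution of $P_k\psi=f$, that is, a continuous solution of
\[
\psi^f=\Phi^+*(f-V\psi^f).
\]
The data are the values of $|\psi^f|^2$ on $W$.

\subsection{Inverse Problem II: Renormalized far-field intensity data}
A total field with incident direction $\alpha\in\Sph$ is a continuous solution of $\psi_\alpha=e^{ik\alpha\cdot x}-\Phi^+*(V\psi_\alpha)$. Its scattering amplitude is
\begin{equation}\label{eq:amp}
A(\theta,\alpha)=c_{n,k}\int e^{-ik\theta\cdot y}V(y)\psi_\alpha(y)\,dy,
\end{equation}
where $c_{n,k}\ne0$; see \cite[Section~3.3]{C}. The data are the renormalized intensities
\[
\mathcal I_\rho(\alpha,\theta,r)=r^{(n-1)/2}\bigl(|\psi_\alpha(r\theta)|^2-1\bigr),
\]
taken in \cite{C} modulo terms that tend to zero as $r\to\infty$.

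\subsection{Inverse Problem III: Phaseless far-field data from superposed waves}
The data are the numbers $|A(\theta,\alpha_1)+\lambda A(\theta,\alpha_2)|^2$ with $\lambda\in\{\pm1,\pm i\}$.

\subsection{Main results}

\begin{theorem}[Determination from source-driven data]\label{thm:source}
Each of the following conditions implies $\rho_1=\rho_2$.
\begin{enumerate}
\item[(a)] For one real $f\in C_c^\infty(S)$, there are outgoing solutions with $|\psi_1^f|=|\psi_2^f|$ on $W$. Here $W\cap\supp f=\varnothing$, and some component of $\R^n\setminus\Sigma$ meets both $W$ and $\supp f$.
\item[(b)] The frequency $k$ is regular for both densities, and at one point $x_0\in W$ we have $|\psi_1^f(x_0)|=|\psi_2^f(x_0)|$ for all $f\in C_c^\infty(S)$.
\end{enumerate}
\end{theorem}

Part (a) applies to every real $f\ne0$ if $S$ and $W$ are disjoint and lie outside a ball containing $\Sigma$. Part (b) assumes nothing about the position of $S$ and $W$, and it contains \cite[Theorem~2.3]{C}.

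\begin{theorem}[Determination from one plane wave]\label{thm:allorders}
Fix $\alpha\in\Sph$ and total fields for $\rho_1$ and $\rho_2$. Suppose that, for all $\theta$ in a non-empty open subset of $\Sph$ and all $p\in\mathbb N$,
\[
\mathcal I_{\rho_1}(\alpha,\theta,r)-\mathcal I_{\rho_2}(\alpha,\theta,r)=O(r^{-p})\qquad\text{as }r\to\infty.
\]
Then $\rho_1=\rho_2$.
\end{theorem}

\begin{theorem}[Non-uniqueness from far-field data]\label{thm:counter}
Let $p\in\mathbb N$ and let $\mathcal D\subset\R^n$ be a ball. There are distinct, non-zero, non-negative densities $\rho_1,\rho_2\in C_c^\infty(\mathcal D)$, arbitrarily small in $C^p$, such that for all $\theta,\alpha\in\Sph$
\[
A_1(\theta,\alpha)=A_2(\theta,\alpha),
\qquad
\psi_{1,\alpha}(x)-\psi_{2,\alpha}(x)=O(|x|^{-p})\quad\text{as }|x|\to\infty .
\]
\end{theorem}

Thus the far-field theorems of \cite{C} are false at every single frequency, and Theorem~\ref{thm:allorders} is false for every fixed $p$, even if all $\alpha$ and $\theta$ are used. We do not decide whether some finite set of frequencies suffices in Problems II and III.

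\section{Direct problem}\label{sec:direct}

\subsection{The fundamental solution}
Let $L=-\Delta-k^2$, and let $\Gamma$ be its outgoing fundamental solution. By \cite[Section~3]{C},
\begin{equation}\label{eq:kernel}
\Phi^+=K+2k\Gamma,\qquad
K(x)=c_n\int_0^\infty\frac{e^{-kt}\,t\,dt}{(t^2+|x|^2)^{(n+1)/2}},
\end{equation}
where $c_n$ is the constant in the Poisson kernel. Put $\Phi=\Re\Phi^+$. Its Fourier transform is $\mathrm{p.v.}\,(|\xi|-k)^{-1}$, and $\Im\Phi^+$ is an entire solution of $Lh=0$. Since $L\Phi=((-\Delta)^{1/2}+k)\delta_0$,
\begin{equation}\label{eq:LPhi}
L\Phi=L\Phi^+=-c_n|x|^{-n-1}\qquad\text{for }x\neq0 .
\end{equation}
Expanding the integrand of \eqref{eq:kernel} in $t^2$ gives
\begin{equation}\label{eq:tail}
\partial^\beta K(x)=c_nk^{-2}\partial^\beta|x|^{-n-1}+O(|x|^{-n-3-|\beta|}),\qquad|x|\to\infty .
\end{equation}
We write $\Phi(t)$ for the value of $\Phi$ on $|x|=t$.

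\begin{lemma}\label{lem:Phi}
The function $\Phi(t)$ extends holomorphically to $|\arg t|<\pi$. On bounded subsets of $|\arg t|\le3\pi/4$ it is $O(|t|^{1-n})$. For small $t>0$ we have $|\Phi(it)-\Phi(-it)|\ge ct^{2-n}$.
\end{lemma}

\begin{proof}
We have $K(t)=c_nt^{1-n}\int_0^\infty e^{-kt\tau}\tau(1+\tau^2)^{-(n+1)/2}d\tau$, and $K$ is continued by rotating the ray of integration to $\arg\tau=-\frac12\arg t$. As $t\to0$, this gives $K(t)\sim\kappa_0t^{1-n}$ with $\kappa_0>0$. For $n\ge3$ it gives
\[
K(t)=\kappa_0t^{1-n}-k\kappa_1t^{2-n}+o(|t|^{2-n}).
\]
Here $\kappa_1|x|^{2-n}$ is the Newton kernel, because $\int_0^\infty te^{-t|\xi|}dt=|\xi|^{-2}$. The function $\Re\Gamma$ is a multiple of $t^{1-n/2}Y_{n/2-1}(kt)$. It is asymptotic to $\kappa_1t^{2-n}$ for $n\ge3$ and logarithmic for $n=2$. Hence $\Phi(it)-\Phi(-it)$ is asymptotic to $2\kappa_0(it)^{1-n}$ for even $n$, and to $2k\kappa_1(it)^{2-n}$ for odd $n$.
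\end{proof}

For $x\in\mathbb C^n$ with $x\cdot x\notin(-\infty,0]$ we set $\Phi(x)=\Phi(\sqrt{x\cdot x})$. In particular, $\Phi*F$ and $\Phi^+*F$ are real analytic off $\supp F$.

\subsection{Unique continuation}
For a compactly supported distribution $F$, let
\[
\mathcal PF(x,t)=c_n\int\frac{t\,F(y)\,dy}{(t^2+|x-y|^2)^{(n+1)/2}} .
\]
This function is odd in $t$, is harmonic in $\R^{n+1}\setminus(\supp F\times\{0\})$, and tends to $F$ as $t\to0^+$. Near a point of $(\R^n\setminus\supp F)\times\{0\}$ it is determined by its Cauchy data:
\begin{equation}\label{eq:CK}
\mathcal PF(x,t)=\sum_{b\ge0}\frac{t^{2b+1}}{(2b+1)!}(-\Delta)^b\varphi(x),\qquad\varphi=-L(\Phi*F).
\end{equation}
The next lemma is a form of the antilocality of the half Laplacian; compare \cite{GSU}.

\begin{lemma}\label{lem:ucp}
Let $O$ be an open set disjoint from $\supp F$, and let $B$ be a ball that meets $O$. If $L(\Phi*F)$ agrees on $O\cap B$ with a real analytic function on $B$, then $F=0$ in $B$. In particular, if $L(\Phi*F)$ vanishes on a non-empty open set disjoint from $\supp F$, then $F=0$.
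\end{lemma}

\begin{proof}
Insert the analytic extension of $\varphi$ into \eqref{eq:CK}. The series defines an odd harmonic function on a set $\{x\in B,\ |t|<\tau(x)\}$, with $\tau>0$ continuous. It equals $\mathcal PF$ near $(O\cap B)\times\{0\}$, and hence on the connected upper half of this set. Let $t\to0^+$.
\end{proof}

\section{The source-driven inverse problem}\label{sec:source}

\subsection{Determination from one source}

\begin{proof}[Proof of Theorem~\ref{thm:source}(a)]
Write $\psi_\iota=\psi_\iota^f$ for $\iota=1,2$, and $b=\Re(\psi_1-\psi_2)$. Since $f$ is real and $\Im\Phi^+$ is entire, $\Im\psi_1$, $\Im\psi_2$ and $b$ are analytic on all of $\R^n\setminus\Sigma$.

By assumption, there is a component $O$ of $\R^n\setminus(\Sigma\cup\supp f)$ that meets $W$ and has a boundary point in $\supp f$. Let $B$ be a ball about this point that avoids $\Sigma$. Then $\partial O\cap B\subset\supp f$. By analyticity $|\psi_1|^2=|\psi_2|^2$ on $O$, that is,
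\begin{equation}\label{eq:quot}
2b\Re\psi_1=b_1\quad\text{on }O,\qquad b_1=b^2+(\Im\psi_2)^2-(\Im\psi_1)^2 .
\end{equation}

Suppose that $b\not\equiv0$ in $B$. Choose $x_1\in\partial O\cap B$ at which the vanishing order $\mu$ of $b$ is smallest. We claim that $b_1/b$ is analytic near $x_1$. This is clear if $\mu=0$. Otherwise some derivative $t$ of $b$ of order $\mu-1$ vanishes on $\partial O\cap B$ and has non-zero gradient at $x_1$. Use $t$ as a coordinate in a small box about $x_1$. Each of the halves $\{\pm t>0\}$ lies in $O$ or is disjoint from $O$. At least one lies in $O$, and not both do, since $x_1\in\supp f$. Hence $\partial O=\{t=0\}$ in the box, and $b=t^\mu b_0$ with $b_0$ analytic and $b_0(x_1)\ne0$. As $\psi_1$ is bounded, \eqref{eq:quot} shows that $t^\mu$ divides $b_1$. This proves the claim.

Thus $\Re\psi_1|_O$ continues analytically across $x_1$. On $O$ we have $L\Re\psi_1=L(\Phi*F)$, where $F=f-V_1\Re\psi_1$. Lemma~\ref{lem:ucp} gives $f=0$ near $x_1$, a contradiction.

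Therefore $b=0$ in $B$, and Lemma~\ref{lem:ucp} gives $V_1\Re\psi_1=V_2\Re\psi_2$. It follows that $b=\Im\Phi^+*\Im(V_1\psi_1-V_2\psi_2)$ is entire, so $b\equiv0$ and $(V_1-V_2)\Re\psi_1=0$. If the open set $\{V_1\neq V_2\}$ were non-empty, then $\Re\psi_1$ and $F$ would vanish on it. Lemma~\ref{lem:ucp} would give $F=0$, which is impossible because $F=f$ on $S$.
\end{proof}

\subsection{Determination from one detector}

\begin{proof}[Proof of Theorem~\ref{thm:source}(b)]
Let $G_\iota$ solve $G_\iota=\Phi^+*(\delta_{x_0}-V_\iota G_\iota)$. Since $\Phi^+$ is even, $\psi_\iota^f(x_0)=\int G_\iota f$. Two linear functionals with the same modulus differ by a constant factor. Hence $G_1=\lambda G_2$ on $S\setminus\{x_0\}$ for some $\lambda\in\mathbb C$. By Lemma~\ref{lem:ucp},
\[
(1-\lambda)\delta_{x_0}-V_1G_1+\lambda V_2G_2=0 .
\]
So $\lambda=1$ and $V_1G_1=V_2G_2$, whence $G_1=G_2$ and $(V_1-V_2)G_1=0$. If $V_1\ne V_2$, then $G_1$ vanishes on an open subset of $\Sigma$. Lemma~\ref{lem:ucp} then gives $\delta_{x_0}=V_1G_1$, which is absurd.
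\end{proof}

\section{The far-field inverse problems}\label{sec:far}

\subsection{Determination from the intensity to all orders}

\begin{proof}[Proof of Theorem~\ref{thm:allorders}]
Write $\psi_\iota$ for the total fields and put $F=V_1\psi_1-V_2\psi_2$. Then $\psi_2-\psi_1=K*F+2k\Gamma*F$. Suppose that $F\ne0$, and let $\mu$ be the least integer for which $q(\xi)=\int(y\cdot\xi)^\mu F(y)\,dy$ is not the zero polynomial. By Taylor's formula and \eqref{eq:tail},
\[
K*F(r\theta)=r^{-n-1-\mu}(b(\theta)+o(1)),\qquad b(x)=\frac{c_n}{k^2\mu!}\,q(-\partial)|x|^{-n-1}.
\]
The homogeneous analytic function $b$ is not identically zero. Otherwise $q(\xi)|\xi|$ would be a polynomial, although it has degree $\mu+1$ and parity $(-1)^\mu$. Choose $\theta$ in the given open set such that $b(\theta)\neq0$ and $\gamma=\alpha\cdot\theta\notin\{0,\frac12,1\}$.

The Helmholtz wave $\Gamma*F(r\theta)$ has a complete asymptotic expansion in the functions $e^{ikr}r^{-(n-1)/2-l}$, $l\ge0$. Hence, for some $\nu>0$ and $(a_1,a_2)\ne(0,0)$,
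\[
(\psi_2-\psi_1)(r\theta)=r^{-\nu}(a_1e^{ikr}+a_2+o(1)).
\]
Since $(\psi_1+\psi_2)(r\theta)=2e^{ik\gamma r}+o(1)$, we obtain
\[
r^\nu(|\psi_2|^2-|\psi_1|^2)(r\theta)=2\Re\bigl(a_1e^{ik(1-\gamma)r}+a_2e^{-ik\gamma r}\bigr)+o(1).
\]
The four numbers $\pm(1-\gamma)$, $\pm\gamma$ are distinct, so the right-hand side does not tend to zero. This contradicts the hypothesis.

Hence $F=0$, so $\psi_1=\psi_2$ and $(V_1-V_2)\psi_1=0$. If $V_1\neq V_2$, then $\psi_1$ vanishes on an open set, and Lemma~\ref{lem:ucp} gives $V_1\psi_1=0$. But then $\psi_1=e^{ik\alpha\cdot x}$, which has no zeros.
\end{proof}

\subsection{Setting for the counterexample}
After a translation and a dilation, we may assume that $k\le1/3$ and $\overline B_2\subset\mathcal D$, where $B_r=B(0,r)$. We construct potentials $V_1,V_2\ge0$, which is the case $k>\Omega$. The changes for $k<\Omega$ are given at the end. Constants $C,c>0$ depend only on $n$, $k$ and $p$, and $\|\cdot\|$ is the supremum norm.

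\subsubsection*{Scattering forms}
Let $RF=\Phi*F$. All potentials below are supported in $\overline B_2$ and are so small that $\|RV\|\le1/2$ on $L^\infty(B_3)$. Define
\[
u_V=(I+RV)^{-1},\qquad G_V=u_VR,\qquad T_V(\varphi,\varphi')=\int V\varphi\,u_V\varphi' .
\]
The bilinear form $T_V$ is symmetric and depends only on the values of $\varphi,\varphi'$ on $\supp V$. With $v=u_U\varphi$ and $v'=u_U\varphi'$, the resolvent identity gives
\begin{align}
u_{U+V}\varphi&=v-G_{U+V}(Vv),\label{eq:id1}\\
T_{U+V}(\varphi,\varphi')&=T_U(\varphi,\varphi')+\int Vvv'-\int Vv\,G_{U+V}(Vv').\label{eq:id2}
\end{align}

\subsubsection*{Incident fields}
Let $\cH$ be the real vector space spanned by the polynomials of degree at most $p$ and the entire solutions of $Lh=0$ of finite angular degree. Write $h=\sum_lh_l$, where $h_l$ is a spherical harmonic of degree $l$ on each sphere about the origin, and put
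\[
|h|_r=\sum_l\sup_{B_r}|h_l| .
\]
Let $\cH_N$ be the subspace of angular degree at most $N$. Its dimension $M$ is at most $CN^{n-1}$. Our goal is to achieve $T_{V_1}=T_{V_2}$ on $\cH$.

For $l>p$ we have $h_l=b_l(|x|)H_l(x)$, where $H_l$ is a homogeneous harmonic polynomial. By Poisson's integral for Bessel functions, $b_l(t)$ is an average of the functions $\cos(kt\tau)$, $|\tau|\le1$. Thus $1/2\le b_l\le1$ on $[0,3]$. The components with $l\le p$ form a fixed finite-dimensional space of entire functions. For $r,r'\in[1/20,2]$ and $h\in\cH_N$, with $N$ large, we therefore have the following.
\begin{enumerate}
\item[(H1)] $|h_l|_{r'}$ and $(r'/r)^l|h_l|_r$ are comparable, uniformly in $l$.
\item[(H2)] $|h(z)|\le C|h|_r$ if $z\in\mathbb C^n$ satisfies $|z|\le r/4$ or $\operatorname{dist}(z,B_r)\le1/N$.
\item[(H3)] $|h|_r\le N^C\|h\|_{L^2(B_r)}$, and $|h|_r\le N^C\sup|h(x)|$, where the supremum is over $\bigl||x|-r+\frac1{2N}\bigr|\le\frac1{10N}$.
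\end{enumerate}
For (H2), Kellogg's inequality $\sup_{B_1}|\nabla H_l|\le l\sup_{B_1}|H_l|$ \cite{Ke} gives $|H_l(x+z)|\le(|x|+2|z|)^l\sup_{B_1}|H_l|$ for real $x$. For (H3), the projection onto degree $l$ has norm at most $N^C$ on each sphere. When $l\le p$, one also uses that the non-zero elements of a finite-dimensional space of analytic functions have bounded vanishing order on a compact set.

\subsubsection*{Parameters}
The construction has stages $j\ge j_0$, and every assertion below is made for large $j$. At stage $j$ we put
\begin{gather*}
N=N_j=\bigl\lceil\exp\bigl((1+\tfrac1{4n})^j\bigr)\bigr\rceil,\qquad
d=\lceil N^{1-\frac1{2n}}\rceil,\qquad m=\lceil e^{j^4}\rceil,\\
r=r_j=2-1/j,\qquad\delta=j^{-3},\qquad\ell=e^{-m},\qquad\e_i=\exp(-dm^i)\quad(0\le i\le20).
\end{gather*}
A superscript $+$ refers to stage $j+1$. For every fixed $C$ we have $m\ge e^{C/\delta}\log N$, $N^C\le\ell^{-1}$ and $m^5\le d$. Thus $\e_{i+1}=\e_i^m$ is smaller than any fixed power of $\e_i$, and $N^{Cd}\le\e_1^{-1}$. We use these facts without comment. Since $(1-\frac1{2n})(1+\frac1{4n})<1$ and $d^n\ge N^{n-1/2}$, we also have
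\begin{equation}\label{eq:par}
\e_0^+\le\e_{20},\qquad(r_{j-1}/r_j)^{N_{j-1}}\le\e_{20},\qquad\binom{d+n}{n}>5M .
\end{equation}

\subsection{Shells and correctors}
A \emph{multipole} of order $d'$ at $x$ is a real distribution
\[
f(\varphi)=\sum_{|\beta|\le d'}c_\beta\,\partial^\beta\varphi(x)/\beta!,
\]
and its \emph{size} is $\sum|c_\beta|$. Fix $0\le\phi\in C_c^\infty(B_1)$ with integral one, and put $\phi_s=s^{-n}\phi(\cdot/s)$. Given a level $i\in\{4,9\}$ and a cutoff $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$, define
\begin{equation}\label{eq:base}
s=\e_{i+6},\qquad w=\e_{i+7},\qquad X=w\chi\omega,\qquad\omega=s+\sum_{x\in\ell\mathbb Z^n}\phi_s(\cdot-x).
\end{equation}
We call $X$ a \emph{base}. Its \emph{sites} are the points $x\in\ell\mathbb Z^n$ such that $\chi=1$ on $B(x,\ell)$. The first lemma says that a perturbation of a base can read a field at a site and emit a prescribed multipole there. It is proved in the appendix.

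\begin{lemma}\label{lem:local}
Let $(f_x)$ be multipoles at the sites, of order $dm^i$ and size at most one. There is a real $Y\in C_c^\infty(\R^n)$, depending linearly on $(f_x)$, such that
\[
|Y|\le X,\qquad\|Y\|^2\le w^2s^2\e_{i+5},\qquad\|\partial^\beta Y\|\le C_\beta ws^{-|\beta|},
\]
and
\[
\Bigl|\int Y\,u_XF\,u_XF'+w^2s^2\sum_x\bigl(f_x(F)F'(x)+f_x(F')F(x)\bigr)\Bigr|\le w^2s^2\e_{i+5}.
\]
Here $F,F'$ are any functions that are bounded by one on $\supp\chi$, and are holomorphic and bounded by one in the complex balls of radius $\ell$ about the sites.
\end{lemma}

Each stage uses two bases. The \emph{corrector} $X_j$ has level $4$. Its cutoff is a rescaled fixed bump, equal to one on $B(y_j,2\delta)$ and supported in
\[
\mathcal C_j=B(y_j,3\delta),\qquad y_j=\tfrac18\bigl(\cos\tfrac1j,\sin\tfrac1j,0,\dots,0\bigr).
\]
Put $\cB=B_{1/20}$. The set $\cB\cup[0,y_j]$ has distance at least $cj^{-2}$ from all the other balls $\mathcal C_{j'}$.

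The \emph{shell} $X$ has level $9$, and its cutoff is $\chi=\chi_0(N(r-|x|))$. Here $\chi_0\in C_c^\infty(0,1)$ is a fixed function of Gevrey class $2$ that equals one on $[1/3,2/3]$. In the rest of this section $s=\e_{15}$ and $w=\e_{16}$ are the parameters of the shell, and $a=w^2s^2$. By (H2) and (H3), $|h|_r$ is at most $N^C$ times the maximum of $|h|$ over the sites of the shell, for $h\in\cH_N$. Choose $M$ sites $x_1,\dots,x_M$ that maximize the modulus of the interpolation determinant of $\cH_N$. Cramer's rule gives
\begin{equation}\label{eq:norming}
|h|_r\le N^C\max_\nu|h(x_\nu)|,\qquad h\in\cH_N .
\end{equation}
Let $1/20\le r_-\le r_{j-1}$, and define
\[
\|h\|_*=|h|_{r_-}+a|h|_r,\qquad\mathcal Z=\overline B_{r_-}\cup\{z\in\mathbb C^n:|z|\le r_-/4\}.
\]
The second lemma describes the field inside the shell. It is also proved in the appendix.

\begin{lemma}\label{lem:shell}
For $1\le\nu\le M$, let $f_\nu$ be a multipole at $x_\nu$ of order $d$ and size one that annihilates $\cH_N$. Let $Y$ be given by Lemma~\ref{lem:local}, with zero multipoles at the other sites, and put $U=X+Y$. Then, for $h\in\cH_N$,
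\[
\Bigl|u_Uh-h-a\sum_\nu h(x_\nu)Rf_\nu\Bigr|\le\e_{13}\|h\|_*\qquad\text{on }\mathcal Z .
\]
\end{lemma}

The third lemma says that every multipole is visible from $\cB$. It is false for the Laplacian, where the multipoles $L\partial^\beta\delta_x$ radiate nothing.

\begin{lemma}\label{lem:visible}
Let $V$ be supported in $\overline B_{r_-}$ and vanish on $B_{1/10}$. If $f$ is a multipole at $x_\nu$ of order $d$ and size one, then $\|u_VRf\|_{L^2(\cB)}\ge\e_1$.
\end{lemma}

\begin{proof}
The function $u=u_VRf$ equals $RF$, where $F=f-Vu$ and $\|Vu\|\le N^{Cd}$. Put $\eta=\|u\|_{L^2(\cB)}$. Below, $\vartheta$ denotes numbers of the form $e^{-C/\delta}$. By Lemma~\ref{lem:prop}, $|u|\le N^{Cd}\eta^\vartheta$ in the complex ball of radius $\delta$ about the origin. By \eqref{eq:CK} and Cauchy's estimates, the same bound holds for $\mathcal PF$ in a ball of radius $c\delta$ about the origin of $\R^{n+1}$.

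Let $\mathcal S\subset\R^{n+1}$ be the sphere of radius $j^{-2}/4$ about $(x_\nu,0)$. Each of its points is joined to the origin by a path of bounded length that keeps a distance $cj^{-2}$ from $\supp F\times\{0\}$. In the complex $10\delta$-neighbourhood of this path, $\mathcal PF$ is holomorphic and bounded by $N^{Cd}$. Lemma~\ref{lem:prop} gives
\[
|\mathcal PF|+|\nabla\mathcal PF|\le N^{Cd}\eta^\vartheta\qquad\text{on }\mathcal S.
\]
Inside $\mathcal S$ we have $\Delta\mathcal PF=2f\otimes\delta_0'(t)$. For $|\beta|\le d$, let $H$ be the harmonic polynomial given by the series in \eqref{eq:CK} with $\varphi=(x-x_\nu)^\beta$. It is bounded by $N^{Cd}$ on $\mathcal S$, and so is its gradient. Green's formula gives
\[
2|c_\beta|=\Bigl|\int_{\mathcal S}\bigl(H\partial_{\mathbf n}\mathcal PF-\mathcal PF\,\partial_{\mathbf n}H\bigr)\Bigr|\le N^{Cd}\eta^\vartheta .
\]
Summing over $\beta$, we get $1\le N^{Cd}\eta^\vartheta$, and hence $\eta\ge\e_1$.
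\end{proof}

\subsection{The inductive step}
We call a pair of small, smooth potentials $V_1,V_2\ge0$ \emph{admissible at stage $j$} if the following conditions hold with $r_-=r_{j-1}$.
\begin{enumerate}
\item[(A)] For $\iota=1,2$, the potential $V_\iota$ is supported in $\overline B_{r_-}$ and equals $X_j$ on $B_{1/4}\setminus\bigcup_{j'<j}\mathcal C_{j'}$.
\item[(B)] $|T_{V_1}(h,h')-T_{V_2}(h,h')|\le\e_{18}|h|_r|h'|_r$ for $h,h'\in\cH$.
\item[(C)] $\|u_{V_1}h\|_{L^2(\cB)}\ge\e_0|h|_{r_-}$ for $h\in\cH_{N_{j-1}}$.
\end{enumerate}

\begin{proposition}\label{prop:step}
If $(V_1,V_2)$ is admissible at stage $j$, then there is a pair $(V_1^+,V_2^+)$ that is admissible at stage $j+1$. The differences $V_\iota^+-V_\iota$ vanish on $\{1/4<|x|<1\}$. For each $\beta$, they satisfy $\|\partial^\beta(V_\iota^+-V_\iota)\|\le2^{-j}$ once $j$ is large in terms of $\beta$.
\end{proposition}

\begin{proof}
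Throughout, $h,h'\in\cH_N$, and suprema are taken over $\overline B_r$ unless stated otherwise. Put $E=T_{V_1}-T_{V_2}$.

\smallskip\noindent\textbf{Step 1: Adding a shell.}
We choose multipoles $f_\nu$ at $x_\nu$, of order $d$ and size one, for $\nu=1,\dots,M$ in turn. With $e_\nu=Rf_\nu$, we require that $f_\nu$ annihilate $\cH_N$ and that
\begin{equation}\label{eq:orth}
E(e_\nu,\varphi)=0,\qquad\int_\cB u_{V_1}e_\nu\,u_{V_1}\varphi=0
\qquad\text{for }\varphi\in\cH_N+\operatorname{span}\{e_1,\dots,e_{\nu-1}\}.
\end{equation}
These are at most $5M$ homogeneous linear conditions, so \eqref{eq:par} provides a solution. Let $U$ be as in Lemma~\ref{lem:shell}, and write $v=u_Uh$ and $v'=u_Uh'$. We have $\|U\|\le\e_{14}$ and $|e_\nu|\le N^{Cd}$ on $\mathcal Z$. Hence
\begin{equation}\label{eq:v}
|v|\le\e_1^{-1}\|h\|_*\ \text{ on }\mathcal Z,\qquad\|v-h\|\le C\e_{14}|h|_r .
\end{equation}
Put $\gamma_\nu=E(e_\nu,e_\nu)$, so that $|\gamma_\nu|\le\e_1^{-1}$, and define
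\begin{gather*}
Z_1=a^2\sum_\nu\max(-\gamma_\nu,0)\,\phi_s(\cdot-x_\nu),\qquad
Z_2=a^2\sum_\nu\max(\gamma_\nu,0)\,\phi_s(\cdot-x_\nu),\\
D_\iota=Z_\iota+X_{j+1},\qquad\widetilde V_\iota=U+V_\iota+D_\iota .
\end{gather*}
Then $\widetilde V_\iota\ge0$ and $\|D_\iota\|\le a\e_{14}$. Consequently
\begin{equation}\label{eq:small}
\|D_\iota v\|\le C\e_{14}\|h\|_*,\qquad\|G_{\widetilde V_\iota}-G_{V_\iota}\|\le C\e_{14}.
\end{equation}
Write $\widetilde u_h=u_{\widetilde V_1}h$. By \eqref{eq:id1}, \eqref{eq:v}, \eqref{eq:small} and Lemma~\ref{lem:shell},
\begin{equation}\label{eq:ut}
\begin{gathered}
\|\widetilde u_h-v\|\le C\e_1^{-1}\|h\|_*,\\
\widetilde u_h=u_{V_1}h+a\sum_\nu h(x_\nu)u_{V_1}e_\nu+O(\e_{13})\|h\|_*\quad\text{on }\overline B_{r_-}.
\end{gathered}
\end{equation}
The $M+1$ main terms in the second line are orthogonal in $L^2(\cB)$, by \eqref{eq:orth}. By (H1) and \eqref{eq:par}, the part of $h$ of degree greater than $N_{j-1}$ contributes at most $\e_{19}\|h\|_*$ to $|h|_{r_-}$. So (C) gives
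\[
\|u_{V_1}h\|_{L^2(\cB)}\ge\e_0|h|_{r_-}-C\e_{19}\|h\|_*.
\]
By Lemma~\ref{lem:visible} and \eqref{eq:norming}, one of the other $M$ terms has norm at least $a\e_1N^{-C}|h|_r$. Therefore
\begin{equation}\label{eq:lower}
\|\widetilde u_h\|_{L^2(\cB)}\ge\e_2\|h\|_* .
\end{equation}
This step used only (C) and the fact that the $V_\iota$ are supported in $\overline B_{r_-}$ and vanish on $B_{1/10}$.

\smallskip\noindent\textbf{Step 2: The new discrepancy.}
In this step, error terms carry an implicit factor $\|h\|_*\|h'\|_*$. By \eqref{eq:id2}, \eqref{eq:v} and \eqref{eq:small},
\[
T_{\widetilde V_\iota}(h,h')=T_U(h,h')+T_{V_\iota}(v,v')+\int D_\iota vv'+O(\e_{13}).
\]
By Lemma~\ref{lem:shell} and \eqref{eq:orth},
\[
E(v,v')=E(h,h')+a^2\sum_\nu\gamma_\nu h(x_\nu)h'(x_\nu)+O(\e_{13}\e_1^{-1}).
\]
By (B), $E(h,h')=O(\e_{18}a^{-2})=O(\e_{17})$. Finally, \eqref{eq:v}, (H2) and $a|h|_r\le\|h\|_*$ give
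\[
\int(D_1-D_2)vv'=-a^2\sum_\nu\gamma_\nu h(x_\nu)h'(x_\nu)+O(\e_{13}).
\]
The two sums cancel, and we obtain
\begin{equation}\label{eq:disc}
|T_{\widetilde V_1}(h,h')-T_{\widetilde V_2}(h,h')|\le\e_{12}\|h\|_*\|h'\|_* .
\end{equation}

\smallskip\noindent\textbf{Step 3: The field incident on the corrector.}
Put $F_h=\widetilde u_h+R(X_j\widetilde u_h)$, so that $\widetilde u_h=u_{X_j}F_h$. Then $F_h=v-RJ_h$, where
\[
J_h=(\widetilde V_1-X_j)\widetilde u_h-Uv=(V_1-X_j+D_1)v+(\widetilde V_1-X_j)(\widetilde u_h-v).
\]
By \eqref{eq:v}--\eqref{eq:ut}, $\|J_h\|\le C\e_1^{-1}\|h\|_*$. By (A), $J_h$ vanishes in $B_{1/4}$ outside the balls $\mathcal C_{j'}$, $j'\ne j$. Hence $F_h$ is holomorphic and bounded by $\e_1^{-2}\|h\|_*$ in the complex $100\delta$-neighbourhood of $\cB\cup[0,y_j]$.

Since $\|X_j\|\le\e_{10}$, \eqref{eq:lower} gives $\|F_h\|_{L^2(\cB)}\ge\frac12\e_2\|h\|_*$. Apply Lemma~\ref{lem:prop} to the paths from $y_j$ through the origin to the points of $\cB$. It yields
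\[
\sup_{B(y_j,\delta)}|F_h|\ge3\e_3\|h\|_*.
\]
Let $\mathcal Y=\ell\mathbb Z^n\cap B(y_j,\delta)$. On $B(y_j,\delta)$, the function $F_h$ differs by at most $\e_4\e_1^{-2}\|h\|_*$ from its Taylor polynomial of degree $dm^4$ at any $y\in\mathcal Y$. By Markov's inequality for the ball \cite{Ke}, the gradient of such a polynomial is at most $N^3$ times its supremum. Since $\ell N^3\to0$, it follows that
\begin{equation}\label{eq:nodes}
\max_{y\in\mathcal Y}|F_h(y)|\ge\e_3\|h\|_* .
\end{equation}

\smallskip\noindent\textbf{Step 4: Cancelling the discrepancy.}
Let $\mathcal Q$ be the compact convex set of real symmetric bilinear forms $Q$ on $\cH_N$ with $|Q(h,h')|\le\|h\|_*\|h'\|_*$. By \eqref{eq:nodes}, the map $h\mapsto F_h|_{\mathcal Y}$ has a linear left inverse of norm at most $\e_3^{-1}$ on Euclidean space $\R^{\mathcal Y}$. Thus
\[
Q(h,h')=\sum_{y,y'\in\mathcal Y}q_{yy'}F_h(y)F_{h'}(y'),\qquad q_{yy'}=q_{y'y},\quad|q_{yy'}|\le\e_3^{-2},
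\]
with coefficients linear in $Q$. For $y\in\mathcal Y$ define
\[
f_y(F)=\frac{\e_4}2\sum_{y'\in\mathcal Y}q_{yy'}\sum_{|\beta|\le dm^4}\frac{\partial^\beta F(y)}{\beta!}(y'-y)^\beta .
\]
These multipoles have size at most one. By the Taylor estimate of Step 3,
\[
\sum_y\bigl(f_y(F_h)F_{h'}(y)+f_y(F_{h'})F_h(y)\bigr)=\e_4Q(h,h')+O(\e_4^2\e_3^{-3})\|h\|_*\|h'\|_* .
\]
Let $Y_Q$ be the perturbation of $X_j$ that Lemma~\ref{lem:local} associates with $(f_y)$, and put $\tau=\e_4\e_{10}^2\e_{11}^2$. That lemma and \eqref{eq:id2} give
\[
|T_{\widetilde V_1+Y_Q}(h,h')-T_{\widetilde V_1}(h,h')+\tau Q(h,h')|\le\tfrac12\tau\|h\|_*\|h'\|_* .
\]
Since $\e_{12}\le\tau/2$, this and \eqref{eq:disc} show that the continuous map
\[
Q\longmapsto Q+\tau^{-1}\bigl(T_{\widetilde V_1+Y_Q}-T_{\widetilde V_2}\bigr)\big|_{\cH_N}
\]
sends $\mathcal Q$ into itself. Let $Q$ be a fixed point, given by Brouwer's theorem, and set
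\[
V_1^+=\widetilde V_1+Y_Q,\qquad V_2^+=\widetilde V_2.
\]
Then $T_{V_1^+}=T_{V_2^+}$ on $\cH_N$.

It remains to check admissibility. We have $V_1^+\ge0$ because $|Y_Q|\le X_j$, and (A) is clear. For (B), split $h,h'\in\cH$ at degree $N$. By (H1) and \eqref{eq:par}, the terms involving a part of higher degree are at most $C\e_{20}^+|h|_{r^+}|h'|_{r^+}$. For (C), \eqref{eq:id1} shows that adding $Y_Q$ changes $\widetilde u_h$ by at most $\e_9\|h\|_*$. So \eqref{eq:lower} gives
\[
\|u_{V_1^+}h\|_{L^2(\cB)}\ge\tfrac12\e_2a|h|_r\ge\e_0^+|h|_r.
\]
Finally, the derivative $\partial^\beta$ of each added term is bounded by $C_\beta w's'^{-n-|\beta|}$, where $(s',w')$ are the parameters \eqref{eq:base} of the corresponding base. Since $w'\le s'^m$ and $s'\le\e_{10}$, the last assertion follows.
\end{proof}

\subsection{Non-uniqueness from far-field data}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
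To start the induction, apply Step 1 above with $j=j_0-1$, $r_-=1/20$ and $V_1=V_2=0$. Condition (C) holds for this pair by (H3). The resulting potential $\widetilde V_1=U+X_{j_0}$ satisfies (A) at stage $j_0$, and by \eqref{eq:lower} it also satisfies (C). Take $V_1=\widetilde V_1$. Let $V_2-V_1$ be a non-zero, non-negative smooth function supported in $\{1/3<|x|<1/2\}$, so small that (B) holds.

Now iterate Proposition~\ref{prop:step}. If $j_0$ is large, the potentials remain as small in $C^p$ as we wish. They converge in $C^\infty$ to non-negative potentials supported in $\overline B_2$, which we again call $V_1,V_2$. These differ on $\{1/3<|x|<1/2\}$, and neither vanishes on the first shell. By (B), $T_{V_1}=T_{V_2}$ on $\cH$. By bilinearity and density, this equality extends to all complex solutions of $Lh=0$ in $B_3$, together with the polynomials of degree at most $p$.

The frequency is regular, since the potentials are small. Let $\psi_1$ be the total field of $V_1$ with direction $\alpha$. Then $\psi_1=h-R(V_1\psi_1)$, where
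\[
h=e^{ik\alpha\cdot x}-i\Im\Phi^+*(V_1\psi_1)
\]
is an entire solution of $Lh=0$. Let $\psi_2$ solve $\psi_2=h-R(V_2\psi_2)$, and put $F=V_1\psi_1-V_2\psi_2$. Then
\[
\int F\varphi=T_{V_1}(\varphi,h)-T_{V_2}(\varphi,h)=0
\]
whenever $\varphi$ solves $L\varphi=0$ in $B_3$ or is a polynomial of degree at most $p$. Taking $\varphi=\Im\Phi^+(x-\cdot)$ shows that $\psi_2$ is the total field of $V_2$. Taking $\varphi(y)=e^{-ik\theta\cdot y}$ gives $A_1=A_2$, by \eqref{eq:amp}. Taking $\varphi=\Gamma(x-\cdot)$ gives $\psi_2-\psi_1=K*F$ for $|x|>3$. Since the moments of $F$ up to order $p$ vanish, this is $O(|x|^{-n-2-p})$ by \eqref{eq:tail}.

If $k<\Omega$, we need $V_\iota\le0$. Change the sign of the initial difference $V_2-V_1$ and of every base and perturbation $X,Y$, and replace $(Z_1,Z_2)$ by $(-Z_2,-Z_1)$. The main term in Lemma~\ref{lem:local} is bilinear in $(X,Y)$, and $Z_1-Z_2$ is unchanged, so the proof is the same.
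\end{proof}

\appendix
\section{Auxiliary results}

We first record a standard estimate for the propagation of smallness, in $\R^n$ or $\R^{n+1}$.

\begin{lemma}\label{lem:prop}
Let $F$ be holomorphic and bounded by one in the complex $10\delta$-neighbourhood of a real path of length at most $C$. Let $\eta$ be the $L^2$ norm of $F$ on the real ball of radius $\delta$ about the initial point. Then $|F|\le C\delta^{-C}\eta^\vartheta$ in the complex $\delta$-neighbourhood of the path, where $\vartheta=e^{-C/\delta}$.
\end{lemma}

\begin{proof}
Since $|\nabla F|\le C/\delta$, we have $|F|\le C\delta^{-C}\eta^c$ on the real ball. The two-constants theorem, applied in each variable, gives a bound of this form in a complex ball of radius $c\delta$. By the three circles theorem on complex lines, a bound $\eta'$ in such a ball centred on the path implies the bound $\eta'^{\,c}$ in the concentric complex ball of radius $2\delta$. After $O(1/\delta)$ such steps we have covered the path.
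\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}
Put
\[
\sigma=e^{-m^4},\qquad D=dm^{i+4},\qquad\mathcal A=\{1\le|x|\le2\},\qquad\varphi(t)=\sigma^{n-1}\Phi(\sigma t).
\]
We use repeatedly that a polynomial of degree $D$ in one variable, bounded by one on a unit segment in the disc $|t|\le3$, is bounded by $C^D$ in that disc.

\smallskip\noindent\textbf{Independence of $\Phi$ from polynomials.}
We claim that polynomials $q_0,q_1$ of degree at most $D$ satisfy
\begin{equation}\label{eq:indep}
\sup_{\mathcal A}|q_0|+\sup_{\mathcal A}|q_1|\le\sigma^{-C}C^D\,\|q_0+q_1\varphi(|\cdot|)\|_{L^2(\mathcal A)} .
\end{equation}
Normalize the left-hand side to one, and let $\eta$ be the $L^2$ norm on the right. For $\theta\in\Sph$, the function
\[
\Xi(t,\theta)=q_0(t\theta)+q_1(t\theta)\varphi(t)
\]
is holomorphic and bounded by $C^D$ for $1/2<|t|<3$ and $|\arg t|<3\pi/4$, by Lemma~\ref{lem:Phi}. Its gradient on $\mathcal A$ is at most $C^D$, so $|\Xi|\le C^D\eta^c$ on $\mathcal A$. By the two-constants theorem, $|\Xi(\pm it,\theta)|\le C^D\eta^c$ for $1\le t\le2$. Now
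\[
\Xi(it,\theta)-\Xi(-it,-\theta)=q_1(it\theta)\bigl(\varphi(it)-\varphi(-it)\bigr),
\]
and the last factor has modulus at least $c\sigma$, by Lemma~\ref{lem:Phi}. Hence $q_1$, and then also $q_0$, is bounded on $\mathcal A$ by $\sigma^{-1}C^D\eta^c$. This proves \eqref{eq:indep}.

\smallskip\noindent\textbf{Definition of $Y$.}
Fix $0\le\kappa\in C_c^\infty(\{1/2<|x|<3\})$ with $\kappa=1$ on $\mathcal A$. Give the space of real functions $q_0+q_1\varphi$ the inner product of $L^2(\kappa\,dx)$. Let $f$ be a multipole at the origin, of order $dm^i$ and size at most one. By \eqref{eq:indep}, the functional
\[
q_0+q_1\varphi\longmapsto f(q_1(\cdot/\sigma))
\]
is well defined and has norm at most $\sigma^{-dm^i-C}C^D$, and this is of the form $C^D$ because $\sigma^{-dm^i}=e^D$. Let $\Xi_f$ be its Riesz representative, and put $\zeta_f(x)=\sigma^{-1}(\kappa\Xi_f)(x/\sigma)$. For polynomials $q$ of degree at most $D$,
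\[
\int\zeta_fq=0,\qquad\int\zeta_f\Phi q=f(q).
\]
Using \eqref{eq:indep} again, we find $\|\zeta_f\|\le\e_{i+5}^{-1}$ and $\|\partial^\beta\zeta_f\|\le C_\beta\sigma^{-|\beta|}\e_{i+5}^{-1}$. Define
\[
Y=ws^2\sum_x\zeta_{f_x}(\cdot-x).
\]
The summands have disjoint supports, on which $X\ge ws$. The three bounds on $Y$ follow.

\smallskip\noindent\textbf{The bilinear estimate.}
Let $H$ be holomorphic and bounded by one in the complex ball of radius $\ell/4$ about the origin. On $\supp\zeta_f$ it differs from its Taylor polynomial of degree $D$ by at most $\sigma^{D/2}=\e_{i+8}^{1/2}$. Therefore
\begin{equation}\label{eq:mom}
\int\zeta_fH=O(\e_{i+8}^{1/3}),\qquad\int\zeta_f\Phi H=f(H)+O(\e_{i+8}^{1/3}).
\end{equation}
Since $\|X\|\le Cws^{-n}$, the Neumann series gives
\[
\int Yu_XF\,u_XF'=\int YFF'-\int Y\bigl(F\,R(XF')+F'R(XF)\bigr)+O(w^2s^{-2n}\|Y\|).
\]
On the support of $\zeta_{f_x}(\cdot-x)$ we have
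\[
w^{-1}R(XF')=F'(x)\Phi(\cdot-x)+\Theta+O(s\sigma^{-C}).
\]
The first term comes from the peak $\phi_s(\cdot-x)$. The function $\Theta$ comes from the other peaks, and it is holomorphic and bounded by $\ell^{-C}$ in the complex ball of radius $\ell/4$ about $x$. The error accounts for the width of the peak and for the constant $s$ in $\omega$. Apply \eqref{eq:mom} to $FF'$, $F\Theta$ and $F$, do the same with $F$ and $F'$ exchanged, and sum over the $O(\ell^{-n})$ sites. We obtain the asserted main term, with an error of at most $w^2s^2$ times
\[
\ell^{-C}\bigl(w^{-1}\e_{i+8}^{1/3}+s\sigma^{-C}\e_{i+5}^{-1}+ws^{-2n}\e_{i+5}^{-1}\bigr).
\]
This is less than $\e_{i+5}$, because $s=\e_{i+6}$ and $w=\e_{i+7}$. \qed

\subsection{Proof of Lemma~\ref{lem:shell}}
Let $z\in\mathcal Z$. The function $\Phi_z=\Phi(\cdot-z)$ is holomorphic and bounded by $\delta^{-C}$ in the complex $\delta$-neighbourhood of the shell, and $u_Uh(z)=h(z)-T_U(\Phi_z,h)$. By \eqref{eq:id2}, Lemma~\ref{lem:local}, (H2) and $f_\nu(h)=0$,
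\[
T_U(\Phi_z,h)=T_X(\Phi_z,h)-a\sum_\nu h(x_\nu)Rf_\nu(z)+O(\delta^{-C}\e_{14})\,a|h|_r .
\]
It remains to show that $|T_X(\Phi_z,h)|\le\e_{14}\|h\|_*$.

The norm $\|\cdot\|_*$ is additive over angular degrees, so we may assume that $h=h_l$ with $l\le N$ and $|h|_r=1$. Put $\varrho=(r/r_-)^{2/3}$ and $\mu=\varrho^{-l/2}$. By (H1), $\|h\|_*\ge c(\mu^3+a)$. We shall prove that
\begin{equation}\label{eq:born}
\Bigl|\int X\Phi_zh\Bigr|\le s^{-C}w\mu^2,\qquad
\Bigl|\int X\Phi_zR(Xh)\Bigr|\le s^{-C}w^2\mu .
\end{equation}
The rest of the Neumann series for $T_X(\Phi_z,h)$ is at most $s^{-C}w^3$. For $b=1,2,3$ we have
\[
w^b\mu^{3-b}\le(w^3/a)^{b/3}(\mu^3+a),\qquad w^3/a=ws^{-2}.
\]
Since $w=s^m$, the lemma follows from \eqref{eq:born}.

\smallskip\noindent\textbf{Angular decay.}
For $x$ in the shell, $t\mapsto\Phi(x-tz)$ is holomorphic and bounded by $\delta^{-C}$ for $|t|\le\varrho$. Indeed, for real $z$ we can write
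\[
(x-tz)\cdot(x-tz)=(|x|-t|z|e^{i\gamma})(|x|-t|z|e^{-i\gamma})
\]
with $\gamma$ real, and both factors have real part at least $\delta$. For complex $z$ we have $|tz|\le r/4$, so the left-hand side has real part at least $c$. On each sphere $|x|=\mathrm{const}$, the coefficient of $t^b$ in $\Phi(x-tz)$ is a polynomial in $x$ of degree at most $b$. Hence, if $H$ is supported in the shell and contains no spherical harmonics of degree less than $l'$, then
\begin{equation}\label{eq:ang}
\Bigl|\int\Phi_zH\Bigr|\le\delta^{-C}\varrho^{-l'}\|H\| .
\end{equation}

\smallskip\noindent\textbf{Non-stationary terms.}
Expand $\omega=\sum_\lambda\omega_\lambda e^{i\lambda\cdot x}$, where $\lambda\in(2\pi/\ell)\mathbb Z^n$ and $\sum|\omega_\lambda|\le s^{-C}$. Call $H$ \emph{slow} if $\|\partial^\beta H\|\le N^{C(|\beta|+1)}$ for $|\beta|\le N$. Products of two slow functions are slow. The functions $\chi h$ and $\chi\Phi_z$ are slow, by (H2) and the Gevrey bounds for $\chi_0$. Since $\Phi$ is locally integrable, the functions
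\[
H_\lambda=e^{-i\lambda\cdot x}R(e^{i\lambda\cdot x}\chi h)=(e^{-i\lambda\cdot x}\Phi)*(\chi h)
\]
are slow on $B_3$, uniformly in $\lambda$. If $H$ is slow and supported in $B_2$, then
\begin{equation}\label{eq:slow}
|\widehat H(\xi)|+|\nabla\widehat H(\xi)|\le N^C(N^C/|\xi|)^b\qquad(0\le b\le N).
\end{equation}
For $|\xi|\ge c/\ell$ and $b=N$, the right-hand side is at most $N^{-N}\le\mu^2$.

Thus only the term $\lambda=0$ matters in $\int X\Phi_zh$, and \eqref{eq:ang} with $l'=l$ gives the first bound in \eqref{eq:born}. Likewise, in
\[
\int X\Phi_zR(Xh)=w^2\sum_{\lambda,\lambda'}\omega_\lambda\omega_{\lambda'}\int e^{i(\lambda+\lambda')\cdot x}\Phi_z\,\chi H_\lambda
\]
only the terms with $\lambda'=-\lambda$ matter. It suffices to prove that $|\int\Phi_z\chi H_\lambda|\le N^C\mu$.

\smallskip\noindent\textbf{Stationary terms.}
As $R$ commutes with rotations, $\chi H_0$ has pure degree $l$, and \eqref{eq:ang} applies. Let $\lambda\ne0$ and $b=\lfloor l/2\rfloor$. The function $H_\lambda$ is obtained from $\chi h$ by the Fourier multiplier $\mathrm{p.v.}\,(|\lambda+\xi|-k)^{-1}$. Let $q_\lambda$ be its Taylor polynomial of degree $b$ at $\xi=0$.

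Where $|\lambda+\xi|\ge1$, the multiplier differs from $q_\lambda(\xi)$ by at most $(C\ell|\xi|)^{b+1}$. This follows from Cauchy's estimates for $|\xi|\le c/\ell$, and by bounding both terms separately elsewhere. On the ball $|\lambda+\xi|\le1$, the same bound holds for $q_\lambda$, and the principal value contributes $O(N^{-N})$ by \eqref{eq:slow}. Moreover, \eqref{eq:slow} gives $\int|\xi|^{b+1}|\widehat{\chi h}|\,d\xi\le N^{C(b+1)}$. Therefore, on $B_3$,
\[
|H_\lambda-q_\lambda(-i\partial)(\chi h)|\le(\ell N^C)^{b+1}+CN^{-N}\le\mu .
\]
In particular, $q_\lambda(-i\partial)(\chi h)$ is bounded by $N^C$. Each derivative changes the angular degree by at most one, so this function contains no harmonics of degree less than $l/2$. Applying \eqref{eq:ang} to its product with $\chi$, we obtain $|\int\Phi_z\chi H_\lambda|\le N^C\mu$. This proves \eqref{eq:born}. \qed

\end{document}
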